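\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\setlist{itemsep=0.1em, topsep=0.2em, parsep=0.1em}

\title{Hill Climbing Finds Edge Colorings and One-Factorizations\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Give every edge of a graph one of $\Delta+1$ colors. While two adjacent edges
  share a color, apply a uniformly random recoloring of one edge that does not
  increase the number of such pairs. We prove that this walk reaches a proper
  coloring in expected polynomial time, on every graph and from every start.
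  This answers a question of De Meyer, Kardo\v{s}, Lagoutte and Perarnau, whose
  bound was exponential. With $\Delta$ colors the same holds on bipartite graphs
  and on complete graphs of even order. The latter is the convergence
  conjectured by Dotan and Linial, though with a larger exponent than they
  predict. We also show that the 1987 hill-climbing algorithm of Dinitz and
  Stinson finds a one-factorization of $K_n$ in expected $O(n^5\log n)$ steps.
\end{abstract}

\section{Introduction}

By Vizing's theorem~\cite{vizing}, the edges of a simple graph $G$ with $n$
vertices, $m$ edges and maximum degree $\Delta$ can be properly colored with
$\Delta+1$ colors. For bipartite graphs $\Delta$ colors suffice. They also
suffice for $K_n$ with $n$ even, where such a coloring is called a
\emph{one-factorization}. A $(\Delta+1)$-coloring can be computed in near-linear
time by a carefully designed algorithm~\cite{assadi}. Here we ask whether blind
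local search finds one as well.

A \emph{conflict} is a pair of adjacent edges of the same color, and
$\Psi(\sigma)$ denotes the number of conflicts in a coloring $\sigma$. Dotan and
Linial~\cite{dotan} proposed the following process for complete graphs.

\begin{tcolorbox}[colback=black!10!white, title=\scshape{Mild Random Walk}]
  For a graph $G=(V,E)$ and a number of colors $k$
  \begin{enumerate}
    \item start from any coloring $\sigma\colon E\to\{1,\dotsc,k\}$;
    \item\label{step} replace $\sigma$ by a coloring chosen uniformly among all
      $\tau$ that differ from $\sigma$ on exactly one edge and satisfy
      $\Psi(\tau)\le\Psi(\sigma)$;
    \item repeat step~\ref{step} as long as $\Psi(\sigma)>0$.
  \end{enumerate}
\end{tcolorbox}

De Meyer, Kardo\v{s}, Lagoutte and Perarnau~\cite{demeyer} proved that for
$k\ge\Delta+1$ this walk terminates almost surely on every graph. Their argument
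gives an exponential bound on the expected time. They asked for a polynomial
bound with a uniformly bounded exponent, or at least for a bound
$n^{c(\Delta)}$. We answer the stronger question.

\begin{theorem}\label{thm:vizing}
  For every graph, every $k\ge\Delta+1$ and every initial coloring, the mild
  random walk finds a proper coloring in expected $O(m^2n^2k^4\log(nk))$ steps.
\end{theorem}

For bounded degree and $k=\Delta+1$ the bound is $O(n^4\log n)$. On the way we
show that bipartite graphs need only $k=\Delta$
(Proposition~\ref{prop:bipartite}), so the walk also constructs Latin squares in
polynomial time.

The original case is $G=K_n$ with $n$ even and $k=n-1$. Dotan and Linial
conjectured that from a uniformly random start the walk reaches a
one-factorization in $O(n^4)$ steps with high probability. They proved
polynomial bounds for two other algorithms, one of which may increase $\Psi$
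while the other recolors many edges at once. For the mild walk even termination
was open~\cite{demeyer}.

\begin{theorem}\label{thm:complete}
  Let $n$ be even. From any coloring of $K_n$ with $n-1$ colors and $j$
  conflicts, the mild random walk finds a one-factorization in expected
  $O(n^4\min\{j,n\}^3\log n)$ steps. In particular, it needs $O(n^7\log n)$
  steps in expectation from every start.
\end{theorem}

This does not prove the conjectured bound $O(n^4)$, which remains open. We come
within a logarithmic factor of it only once the number of conflicts is bounded.

As in~\cite{dotan,demeyer}, a step is an actual recoloring. It can be sampled
with at most $mk$ random proposals in expectation, so the time stays polynomial
if rejected proposals are counted too. That version is the randomized local
search of Bossek and Sudholt~\cite{bossek}, who analyzed it for $2\Delta-1$
colors and for paths, cycles and trees, and studied complete and complete
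bipartite graphs experimentally.

The classical method for generating one-factorizations is due to Dinitz and
Stinson~\cite{dinitz}. It maintains a proper partial coloring of $K_n$ with
$n-1$ colors. A color is \emph{missing} at a vertex if no edge there has it. A
vertex is \emph{live} if it misses some color, and a color is \emph{live} if
some vertex misses it.

\begin{tcolorbox}[colback=black!10!white, title=\scshape{Dinitz--Stinson Algorithm}]
  While some edge is uncolored, do one of the following, each with probability
  $1/2$. All choices are uniform.
  \begin{enumerate}[label=H\arabic*]
    \item Choose a live vertex $y$, a color $\gamma$ missing at $y$ and an
      uncolored edge $xy$. Uncolor the edge of color $\gamma$ at $x$, if there
      is one, and give $xy$ the color $\gamma$.
    \item Choose a live color $\beta$ and two vertices $y,u$ that miss it. Give
      $yu$ the color $\beta$, replacing its old color if it had one.
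  \end{enumerate}
\end{tcolorbox}

Dotan and Linial point out that only numerical evidence supported this method.
We know of no earlier proof that it terminates.

\begin{theorem}\label{thm:ds}
  For even $n$ and any initial proper partial coloring, the Dinitz--Stinson
  algorithm finds a one-factorization of $K_n$ in expected $O(n^5\log n)$ steps.
\end{theorem}

Our proofs have a parallel in the drift analysis of decentralized vertex coloring by
Bertschinger, Lengler, Martinsson, Meier, Steger, Truji\'c and
Welzl~\cite{bertschinger}. There, too, most steps may just move a conflict
around. Their idea is to add to the number of conflicts a correction term that
such steps decrease, by convexity, and to show that the combined potential has
multiplicative drift. Their correction is a local statistic of the coloring.
Ours measures how concentrated the distribution of the walk is. We control it
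by canonical paths~\cite{jerrum,diaconis,sinclair,kahale} and the standard link
between exit times and Dirichlet eigenvalues~\cite{aldous}.

The paths are modeled on Vizing's fans, on the moves used in~\cite{demeyer}, and
on the two-vertex flips of~\cite{dotan}. What we add is a way to follow them
without increasing $\Psi$ and so that they can be traced backwards, whatever
other conflicts lie in the way. Recovering a Vizing chain from its end is also
central to~\cite{bernshteyn}.

Sections~\ref{sec:vizing}--\ref{sec:ds} prove the three theorems, and
Section~\ref{sec:tail} gives tail bounds. De Meyer et al.\ also left open what
happens with $\Delta$ colors on a general $\Delta$-edge-colorable graph. We close
with a cubic graph on which the walk can be trapped forever.

\section{Proof of Theorem~\ref{thm:vizing}}\label{sec:vizing}

We begin in a setting that covers all three theorems. Let $(X_t)$ be a finite
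Markov chain with transition matrix $P$. Let $\Psi$ be a non-negative integer
cost that the chain never increases, and let $T$ be the first time with
$\Psi(X_t)=0$. The \emph{level} $\Omega_j$ is the set of states of cost $j$. We
fix $J\ge1$ and start in $\Omega_+:=\Omega_1\cup\dots\cup\Omega_J$.

A \emph{move} is a pair $(\sigma,\tau)$ with $P(\sigma,\tau)>0$. It is a
\emph{descent} if it lowers the cost, and \emph{neutral} otherwise. A
\emph{route} is a sequence of consecutive moves of which the last, and only the
last, is a descent.

The first potential to try is $\Psi$ itself, but it has no drift at states
without a descent. Nor does it help to look a bounded number of moves ahead: on
a two-colored path with one conflict in the middle, every route has $\Omega(n)$
moves. Short routes alone are not enough either, since the chain may be
exponentially unlikely to follow a given one. What we need are routes that do
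not crowd onto the same moves. For positive weights $\pi$ on $\Omega_+$ put
$Q(\sigma,\tau):=\pi(\sigma)P(\sigma,\tau)$, and consider the following
conditions with $B,K\ge1$.

\begin{enumerate}[label=(D\arabic*)]
  \item\label{D1} $Q(\sigma,\tau)=Q(\tau,\sigma)$ whenever
    $\sigma,\tau\in\Omega_+$ are on the same level.
  \item\label{D2} $\sum_{\sigma\in\Omega_+}Q(\sigma,\tau)\le B\pi(\tau)$ for all
    $\tau\in\Omega_+$.
  \item\label{D3} There is a family of routes $R$ with weights $w(R)>0$, in
    which the routes starting at any $\sigma\in\Omega_+$ have total weight at
    least $\pi(\sigma)$. The $i$-th move of $R$ is given a length $\ell(R,i)>0$,
    and $\ell(R):=\sum_i\ell(R,i)$. Every move $(\sigma,\tau)$ with
    $\sigma\in\Omega_+$ satisfies
    \[
      \sum_{(R,i)}\frac{w(R)\,\ell(R)}{\ell(R,i)}\le K\,Q(\sigma,\tau),
    \]
    where the sum is over all $(R,i)$ such that $(\sigma,\tau)$ is the $i$-th
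    move of $R$.
\end{enumerate}

\begin{theorem}\label{thm:drift}
  Assume \ref{D1}--\ref{D3}, and let $A:=1+4K\sqrt B$ and
  $\Pi:=\pi(\Omega_+)/\min\pi$. Then
  \[
    \Pr[T>t]\le A^J\sqrt{\Pi}\;e^{-t/(8K)}\quad\text{for all $t\in\mathbb N$},
    \qquad\text{and so}\qquad
    \E[T]=O\big(K(J\log A+\log\Pi)\big).
  \]
\end{theorem}

Replacing $P$ by the lazy matrix $(I+P)/2$ can only delay $T$, so let $\mu_t$ be
the distribution of the lazy chain at time $t$. For a measure $\mu$ put
\[
  \|\mu\|_j:=\Big(\sum_{\sigma\in\Omega_j}\frac{\mu(\sigma)^2}{\pi(\sigma)}\Big)^{1/2}.
\]
This is our correction term. It is large when $\mu$ sits on few states, and
neutral moves make it shrink.

\begin{claim}\label{cl:neutral}
  If $\mu$ is supported on $\Omega_j$, where $1\le j\le J$, then
  $\|\mu(I+P)/2\|_j\le\big(1-\frac1{4K}\big)\|\mu\|_j$.
\end{claim}
\begin{proof}
  Let $P_j$ be the restriction of $P$ to $\Omega_j$. By \ref{D1} it is
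  self-adjoint for the inner product
  $\langle f,g\rangle=\sum_{\sigma\in\Omega_j}\pi(\sigma)f(\sigma)g(\sigma)$.
  Extend a function $f$ on $\Omega_j$ by zero. Then $f$ vanishes at the end of
  every route $R$ starting at some $\sigma\in\Omega_j$. If $\nabla_i$ is the
  change of $f$ along the $i$-th move, the Cauchy--Schwarz inequality gives
  $f(\sigma)^2\le\ell(R)\sum_i\nabla_i^2/\ell(R,i)$. We multiply by $w(R)$, sum
  over all these routes, and use \ref{D3}:
  \[
    \langle f,f\rangle
    \le K\sum_{\sigma\in\Omega_j}\sum_\tau Q(\sigma,\tau)\big(f(\sigma)-f(\tau)\big)^2
    \le 2K\langle f,(I-P_j)f\rangle .
  \]
  The last step holds because $\langle f,(I-P_j)f\rangle$ equals the same double
  sum with a factor $1/2$ on the neutral moves. The spectrum of $P_j$ therefore
  lies in $[-1,1-\frac1{2K}]$, and $(I+P_j)/2$ has norm at most $1-\frac1{4K}$.
  Finally, by \ref{D1} the density of $\mu P_j$ with respect to $\pi$ is
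  $P_j(\mu/\pi)$.
\end{proof}

A descent may concentrate the distribution again, but only by a bounded factor.

\begin{claim}\label{cl:descent}
  If $\mu$ is supported on $\Omega_i$ and $1\le j<i\le J$, then
  $\|\mu P\|_j\le\sqrt B\,\|\mu\|_i$.
\end{claim}
\begin{proof}
  By Cauchy--Schwarz and \ref{D2}, every $\tau\in\Omega_j$ satisfies
  \[
    (\mu P)(\tau)^2\le B\pi(\tau)\sum_{\sigma\in\Omega_i}
    \frac{\mu(\sigma)^2}{\pi(\sigma)}P(\sigma,\tau).
  \]
  Divide by $\pi(\tau)$ and sum over $\tau$.
\end{proof}

To pay for this factor we charge $A$ for each unit of cost. This leads to the
potential
\[
  \Phi(t):=\sum_{j=1}^JA^j\,\|\mu_t\|_j .
\]

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
  The two claims and the triangle inequality give
  \[
    \|\mu_{t+1}\|_j\le\Big(1-\frac1{4K}\Big)\|\mu_t\|_j
    +\frac{\sqrt B}{2}\sum_{i>j}\|\mu_t\|_i .
  \]
  Since $\sum_{j<i}A^j\le A^i/(4K\sqrt B)$, we obtain the multiplicative drift
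  $\Phi(t+1)\le(1-\frac1{8K})\Phi(t)$. Moreover,
  $\Phi(0)\le A^J/\sqrt{\min\pi}$, and
  $\Pr[T>t]\le\mu_t(\Omega_+)\le\sqrt{\pi(\Omega_+)}\,\Phi(t)$ by
  Cauchy--Schwarz.
\end{proof}

We now turn to the mild walk, with $k\ge\Delta\ge2$. The \emph{load} of a color
on an edge $e$ is the number of edges adjacent to $e$ that have this color. The
load of $e$ is the load of its own color, and $e$ is \emph{conflicted} if this
is positive. Recoloring $e$ changes $\Psi$ by the new load minus the old load.

If $e$ is conflicted, then some other color has load at most $1$ on $e$, since
otherwise $e$ would have at least $1+2(k-1)>2\Delta-2$ adjacent edges. To
\emph{park} $e$ is to give it the smallest such color. Parking is always a move,
and it is a descent if $e$ has load at least $2$.

Let $\pi(\sigma)$ be the number of moves available at $\sigma$. Then
$1\le\pi\le mk$ on $\Omega_+$, and $Q=1$ on every move. Hence \ref{D1} holds,
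\ref{D2} holds with $B=mk$, and $\Pi\le mk^{m+1}$. If \ref{D3} holds for some
$J\le m$, then Theorem~\ref{thm:drift} gives
\begin{equation}\label{eq:mild}
  \E[T]=O\big(Km\log(mkK)\big).
\end{equation}
Higher levels are left quickly. The loads of the edges sum to $2\Psi$, so as
long as $\Psi>m$ some edge has load at least $2$, and each step is a descent
with probability at least $1/(mk)$. As $\Psi\le m\Delta$, the expected time
until $\Psi\le m$ is at most $m^2k\Delta$. This is below all our bounds for such
starts, so from now on $J\le m$.

It remains to construct routes. We single out one edge of load $1$, call it the
\emph{hole}, and carry it through the graph. By $\xi$ we denote the current
coloring with the color of the hole erased. Fix a cyclic order of the edges at
each vertex. Every sequence of moves described below is stopped at its first
descent.

\begin{tcolorbox}[colback=black!10!white, title={\scshape Shift at $x$ with color $\beta$}]
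  Let the hole be $e=xy$, and let $\beta$ be missing at $y$ in $\xi$. Let
  $e'=xy'$ be the first $\beta$-edge of $\xi$ after $e$ in the cyclic order at
  $x$, if there is one.
  \begin{enumerate}[label=S\arabic*]
    \item If $x$ has no $\beta$-edge in $\xi$, recolor $e$ with $\beta$.
    \item If it has one, recolor $e$ with $\beta$ (unless $e$ has this color
      already), then park $e'$.
    \item If it has at least two, park $e'$, then recolor $e$ with $\beta$.
  \end{enumerate}
  The new hole is $e'$.
\end{tcolorbox}

A shift without a descent is called \emph{neutral}. After it, the new coloring
$\xi'$ with erased hole is obtained from $\xi$ by giving $e$ the color $\beta$
and erasing $e'$. In particular, $\xi'$ does not depend on the color used for
parking.

\begin{claim}\label{cl:shift}
  All recolorings in a shift are moves, and S1 is a descent. After a neutral
  shift, $e'$ has load $1$, the color $\beta$ is missing at $y'$, and $x$ has at
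  most two $\beta$-edges. This remains true if $e'$ is an arbitrary $\beta$-edge
  of $\xi$ at $x$.
\end{claim}
\begin{proof}
  The load of $\beta$ on $e$ is $0$ in S1 and $1$ in S2. In S2 the edge $e'$ is
  conflicted with $e$ when it is parked. If this parking is neutral, then $e'$
  had load exactly $1$, which gives the assertions.

  In S3 the color $\beta$ has load at least $2$ on $e$, so $e$ does not have
  color $\beta$. The edge $e'$ is conflicted. If parking it is neutral, then $x$
  had exactly two $\beta$-edges and $y'$ had none besides $e'$. Now $\beta$ has
  load $1$ on $e$, and the load of $e$ has not dropped, so recoloring $e$ is a
  move. It changes the load of $e'$ only if $e'$ was parked at the color of $e$.
  In that case $e$ had load $2$, and the move is a descent.
\end{proof}

The cyclic order makes shifts reversible, which is what keeps the routes apart.

\begin{claim}\label{cl:reverse}
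  \begin{enumerate}[(a)]
    \item For a neutral shift, $(\xi',e',x,\beta)$ determines $(\xi,e)$. If $e'$
      was chosen arbitrarily, there are at most two possibilities.
    \item A given move occurs in shifts with at most $O(k)$ different tuples
      $(\xi,e,x,\beta)$.
  \end{enumerate}
\end{claim}
\begin{proof}
  In (a), $e$ is the last $\beta$-edge of $\xi'$ before $e'$ at $x$. For an
  arbitrary $e'$ it is one of at most two $\beta$-edges at $x$. In (b), the move
  recolors $e$ or $e'$, and $\beta$ is its new or its old color. There are at
  most $2k$ choices for the other of the two edges. Erasing $e$, and giving $e'$
  the color $\beta$ if $e'$ exists, recovers $\xi$.
\end{proof}

Shifts let us follow a two-colored path. Suppose that the hole is $v_0v_1$, and
that in $\xi$ the color $\beta$ is missing at $v_0$ and a color $\alpha\ne\beta$
is missing at $v_1$. Let $c_i=\beta$ for odd $i$ and $c_i=\alpha$ for even $i$.
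In its $i$-th shift, the \emph{Kempe walk} shifts the hole $v_{i-1}v_i$ at $v_i$
with color $c_i$, and the new hole is called $v_iv_{i+1}$. This shift is
defined, since $c_i$ is missing at $v_{i-1}$ apart from the hole: by assumption
for $i\le2$, and by Claim~\ref{cl:shift} for $i\ge3$. We say that the walk
\emph{closes}, and stop it, if a neutral shift gives $v_{i+1}=v_0$.

\begin{claim}\label{cl:kempe}
  Within $n$ shifts the Kempe walk makes a descent or closes. If it closes, then
  $v_0v_1\dots v_i$ is an odd cycle, and for $1\le l\le i$ the edge $v_lv_{l+1}$
  is the only edge of color $c_l$ at $v_{l+1}$ in $\xi$. This also holds if the
  first shift uses an arbitrary $\beta$-edge.
\end{claim}
\begin{proof}
  Suppose that $v_0,\dotsc,v_i$ are distinct and that the first $i$ shifts were
  neutral. Then $v_{l-1}v_l$ now has color $c_l$ for all $l\le i$. So
  $v_1,\dotsc,v_{i-1}$ see both colors and $v_0$ sees $\beta$. But $c_i$ is
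  missing at $v_{i+1}$ by Claim~\ref{cl:shift}. Hence $v_{i+1}$ is a new vertex,
  or $v_{i+1}=v_0$ and $i$ is even. In both cases no edge of $\xi$ at $v_{i+1}$
  was changed before the $i$-th shift, so $v_iv_{i+1}$ was the only one of color
  $c_i$.
\end{proof}

This is already enough for bipartite graphs, and the short proof shows how the
pieces fit together.

\begin{proposition}\label{prop:bipartite}
  On a bipartite graph with $k\ge\Delta$ colors, the mild random walk finds a
  proper coloring in expected $O(m^2n^2k^3\log(nk))$ steps from every start.
\end{proposition}
\begin{proof}
  Each $\sigma\in\Omega_+$ gets one route, of weight $mk$, and all lengths are
  $1$. If $\sigma$ has a descent, one such move is its route. Otherwise all
  loads of edges are at most $1$. Choose as the hole an edge $xy$ whose color
  $\beta$ is repeated at $x$. In $\xi$ the color $\beta$ is missing at $y$, and
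  some $\alpha\neq\beta$ is missing at $x$. The route is the Kempe walk with
  $v_0=y$ and $v_1=x$. It cannot close, so it descends within $2n$ moves.

  Consider a move on such a route. There are $O(k)$ choices for its shift, $k$
  for the other color of the walk, and $n$ for the number of earlier shifts. By
  Claim~\ref{cl:reverse} these determine the first hole, $\xi$ and $\beta$, and
  therefore $\sigma$. Thus \ref{D3} holds with $K=O(mk\cdot n\cdot nk^2)$, and
  \eqref{eq:mild} applies.
\end{proof}

In a general graph the Kempe walk may close. As in Vizing's proof, we use the
spare color to rotate the hole around $x$ first. The rotation must be reversible
as well, so we choose its colors by a cyclic rule.

Let $k\ge\Delta+1$ and let $\sigma\in\Omega_+$ have no descent. Choose a hole
$xy_0$ whose color $\beta_0$ is repeated at $x$, and let $\xi_0$ be $\sigma$
with the hole erased. Suppose that after $i$ neutral shifts we have the hole
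$xy_i$, the coloring $\xi_i$, and a color $\beta_i$ missing at $y_i$ in $\xi_i$.
As $y_i$ has at most $k-2$ edges in $\xi_i$, it misses at least two colors. Let
$\beta_{i+1}$ be the next one after $\beta_i$ in the cyclic order of the colors.
If $\beta_{i+1}\notin\{\beta_1,\dotsc,\beta_i\}$, shift at $x$ with color
$\beta_{i+1}$ and call the new hole $xy_{i+1}$. We refer to these shifts as the
\emph{fan}.

In $\xi_i$ the edge $xy_l$ has color $\beta_{l+1}$ for $l<i$, so $y_{i+1}$ is a
new vertex. Hence within $\Delta$ shifts the fan makes a descent, or it stops
with
\[
  \beta_{t+1}=\beta_s=:\beta\qquad\text{for some }1\le s<t .
\]
In the second case let $\alpha$ be missing at $x$ in $\xi_0$. Then $\alpha$ is
missing at $x$ in every $\xi_i$, and it differs from $\beta_1,\dotsc,\beta_t$.

\begin{claim}\label{cl:fan}
  At least one of the following two Kempe walks, both with $v_1=x$ and colors
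  $\beta,\alpha$, ends in a descent:
  \begin{enumerate}[(i)]
    \item the walk started after $s-1$ shifts of the fan, with $v_0=y_{s-1}$;
    \item the walk started after $t$ shifts of the fan, with $v_0=y_t$, whose
      first shift uses $e'=xy_{s-1}$.
  \end{enumerate}
\end{claim}
\begin{proof}
  Suppose that (i) closes, and let $v_0,\dotsc,v_{i+1}$ be its vertices. Its
  first shift is the $s$-th shift of the fan, so $v_2=y_s$ and
  $v_{i+1}=y_{s-1}$. The edges of colors $\alpha$ and $\beta$ are the same in
  $\xi_t$ as in $\xi_{s-1}$, except that the $\beta$-edge $xy_s$ is replaced by
  the $\beta$-edge $xy_{s-1}$. By Claim~\ref{cl:kempe}, and as $c_i=\alpha$, the
  edge $v_lv_{l+1}$ is therefore still the only edge of color $c_l$ at $v_{l+1}$
  in $\xi_t$, for $2\le l\le i$.

  Unless it descends earlier, walk (ii) is thus forced along
  $x,v_{i+1},v_i,\dotsc,v_2$. It does not close on the way. Indeed, $y_t$
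  differs from $y_{s-1}$ and $y_s$, and it misses $\beta$ in $\xi_t$, whereas
  $v_3,\dotsc,v_i$ do not. The walk enters $v_2=y_s$ by an $\alpha$-edge, so the
  next shift has color $\beta$. This color was missing at $y_s$ after the $s$-th
  shift of the fan, and the only later change at $y_s$ in the fan gave $xy_s$
  the color $\beta_{s+1}\ne\beta$. So we are in case S1, which is a descent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vizing}]
  Again each $\sigma\in\Omega_+$ gets one route of weight $mk$, with all lengths
  $1$. It is a single descent if $\sigma$ has one, and otherwise the fan if that
  descends. In the remaining case it is an initial part of the fan followed by a
  descending walk from Claim~\ref{cl:fan}. Every route has $O(n)$ moves.

  The tuple $(\xi_i,xy_i,x,\beta_{i+1})$ and the index $i$ determine $\sigma$.
  Indeed, $\beta_i$ is the color that precedes $\beta_{i+1}$ among those missing
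  at $y_i$. If $i\ge1$, Claim~\ref{cl:reverse}(a) then gives $\xi_{i-1}$ and
  $y_{i-1}$. We continue down to $\xi_0$, $y_0$ and $\beta_0=\sigma(xy_0)$.

  By Claim~\ref{cl:reverse}(b), a move therefore occurs $O(k^2)$ times in fans.
  If it occurs in a Kempe walk, there are $O(k)$ choices for its shift, $k$ for
  the other color, and $n$ for the number of earlier shifts of the walk. Up to
  two possibilities, these determine the hole $xy_i$ and the coloring $\xi_i$ at
  which the walk began, and its first color. That color is $\beta_{i+1}$ in both
  (i) and (ii). With at most $k$ choices for $i$, the move occurs $O(nk^3)$
  times in total. So \ref{D3} holds with $K=O(mk\cdot n\cdot nk^3)$, and
  \eqref{eq:mild} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

Let $G=K_n$ with $n\ge4$ even, and let $k=n-1$. There is no spare color now, so
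the fan may find nothing to continue with. In a complete graph, however, any
vertex $u$ that misses the right color is adjacent to the hole, and we can use
it to supply a new missing color in each round.

A \emph{position} is a coloring together with distinct vertices $x,y,u$ and a
color $\beta$, such that the hole $xy$ has load $1$ and $\beta$ is missing at
both $y$ and $u$. Its \emph{frame} is $(\xi,x,y,u,\beta)$.

\begin{tcolorbox}[colback=black!10!white, title=\scshape{Round}]
  In a given position, let $\gamma$ be the color of $uy$.
  \begin{enumerate}[label=R\arabic*]
    \item Recolor $uy$ with $\beta$.
    \item Shift the hole $xy$ at $x$ with color $\gamma$.
  \end{enumerate}
\end{tcolorbox}

\begin{claim}\label{cl:round}
  A round consists of moves. Unless it makes a descent, it leads to a position
  with frame $(\xi',x,y',u,\gamma)$, and this frame determines the previous one.
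  A descent occurs within $n$ rounds, and the colors $\gamma$ of these rounds
  are distinct.
\end{claim}
\begin{proof}
  R1 is a move because $\beta$ has load $0$ on $uy$. If it is neutral, then
  $\gamma$ had load $0$ as well. So $\gamma$ is now missing at $y$ and $u$, and
  the hole still has load $1$. Hence R2 is defined and $y'\ne u$. If R2 is
  neutral, Claim~\ref{cl:shift} shows that we have a position again. To go back,
  we undo the shift by Claim~\ref{cl:reverse}(a), read off $\beta$ as the color
  of $uy$, and reset this color to $\gamma$.

  Let $(y_i,\beta_i)$ be the values of $(y,\beta)$ after $i$ rounds, and suppose
  that $y_0,\dotsc,y_i$ are distinct. For $l<i$ the edge $uy_l$ now has color
  $\beta_l$ and the edge $xy_l$ has color $\beta_{l+1}$. If the next R1 is
  neutral, then $\beta_{i+1}$ is missing at $u$ afterwards, so it differs from
  $\beta_0,\dotsc,\beta_i$. The new hole had color $\beta_{i+1}$, so $y_{i+1}$
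  is a new vertex. This cannot go on for $n$ rounds. (We disregard the color
  $\gamma$ of a last round that ends with R1.)
\end{proof}

One route per coloring would give a polynomial bound. To lower the exponent we
use many. Fix a level $j\le m$ and put $\rho:=\min\{j,n\}$, so that $j\le n\rho$.
Let $M_\sigma(\beta)$ be the number of vertices that miss $\beta$. A vertex
misses as many colors as it has repetitions. Hence
$\sum_\beta M_\sigma(\beta)\le j$ for $\sigma\in\Omega_j$, with equality if all
edges have load at most $1$. In particular $M_\sigma(\beta)\le\rho$.

An unconflicted edge can only move to a color missing at both ends, which gives
at most $\sum_\beta\binom{M_\sigma(\beta)}2\le j\rho$ moves. There are at most
$2j$ conflicted edges. An edge of load $1$ can only move to a color missing at
one of its ends, and there are at most $\rho$ of those. Therefore
\begin{equation}\label{eq:degree}
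  \pi(\sigma)\le3jn,\qquad\text{and}\qquad
  \pi(\sigma)\le3j\rho\ \text{ if $\sigma$ has no descent.}
\end{equation}

Suppose that $\sigma\in\Omega_j$ has no descent. A \emph{start} is a triple
$(\beta,u,z)$ such that $u$ misses $\beta$, and $z\ne u$ has either no or two
$\beta$-edges. Every pair $(\beta,u)$ with $\beta$ missing at $u$ extends to a
start, as otherwise the $\beta$-edges would form a perfect matching on $n-1$
vertices. This is where the parity of $n$ is used. The number $N$ of starts thus
satisfies
\begin{equation}\label{eq:starts}
  N\ge\sum_\beta M_\sigma(\beta)\max\{1,M_\sigma(\beta)-1\}
  \ge\frac12\sum_\beta M_\sigma(\beta)^2\ge\frac j2 .
\end{equation}

Each start yields a position. If $z$ misses $\beta$, put $y:=z$. This vertex has
a repeated color, and we choose a conflicted edge $xy$ at it. Here $x\ne u$,
since otherwise recoloring $xy$ with $\beta$ would be a descent. If $z$ has two
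$\beta$-edges, put $x:=z$, choose one of them as $xy$, and park it. This move is
neutral, and afterwards $y$ misses $\beta$. In both cases we continue with rounds
until a descent occurs, and give the resulting route the weight $\pi(\sigma)/N$.

The initial parking and the moves R1 get length $\rho$. A move of R2 that is
made from a coloring $\tau$ gets length $M_\tau(\gamma)^2$, which is positive
because $u$ misses $\gamma$.

\begin{claim}\label{cl:length}
  Each of these routes satisfies $w(R)\ell(R)=O(n\rho^2)$.
\end{claim}
\begin{proof}
  Consider the round that moves the hole from $xy_i$ to $xy_{i+1}$. For
  $1\le l<i$, the colors of $xy_l$ and $uy_l$ have merely been exchanged. So
  only $x,u,y_0,y_i,y_{i+1}$ can see other colors than in $\sigma$, and
  $M_\tau(\gamma)\le M_\sigma(\gamma)+5$. The colors $\gamma$ are distinct, so
  $\ell(R)=O(n\rho+N)$ by \eqref{eq:starts}. With \eqref{eq:degree} and
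  $N\ge j/2$ we get $w(R)\ell(R)=O(n\rho^2+j\rho)=O(n\rho^2)$.
\end{proof}

\begin{claim}\label{cl:crowd}
  For every move from a coloring $\tau\in\Omega_j$, the sum of $1/\ell(R,i)$
  over its occurrences in these routes is $O(n\rho)$.
\end{claim}
\begin{proof}
  We first show that a frame occurs in $O(n\rho)$ routes. By
  Claim~\ref{cl:round}, the number of earlier rounds determines the first frame.
  The coloring $\sigma$ is obtained from the first frame by giving the hole a
  color of load $1$, and there are at most $\rho+1$ such colors. The start is
  then one of two, as $z\in\{x,y\}$.

  As an initial parking, the move occurs in at most $2\rho$ routes, since
  $\sigma=\tau$ and only the roles of the two ends and $u$ are to be chosen. As
  R1, it belongs to at most $4\rho$ frames: we choose which end is $y$, and then
  one of at most $2\rho$ conflicted edges $xy$.

  As part of R2, the move recolors $xy$ to $\gamma$ or parks $xy'$ away from
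  $\gamma$. For each of these two cases, choose which end is $x$, and choose $u$
  among the $M_\tau(\gamma)$ vertices that miss $\gamma$. In S1 and S2 this
  determines the frame. In S3 it remains to choose the other one of $y,y'$, and
  that vertex misses $\gamma$ in $\tau$. So there are $O(M_\tau(\gamma)^2)$
  frames. In every case the number of frames is at most a constant times the
  length of the move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
  A coloring that has a descent gets one such move as its only route, with
  weight $\pi(\sigma)\le3n^2\rho$. All other colorings get the routes above. By
  Claims~\ref{cl:length} and~\ref{cl:crowd}, condition \ref{D3} holds on the
  levels up to $J$ with $K=O(n^2\min\{J,n\}^3)$. We apply \eqref{eq:mild} with
  $J=\min\{j,m\}$, where $j$ is now the initial number of conflicts.
\end{proof}

\section{Proof of Theorem~\ref{thm:ds}}\label{sec:ds}

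Now the states are proper partial colorings, and the cost is the number of
uncolored edges, so $J=\binom n2$. The rounds of the previous section become
simpler, as the hole is really uncolored. The new issue is that the algorithm
does not choose uniformly among its moves, and we have to find the weights
$\pi$.

Let $d(v)$ be the number of uncolored edges at $v$, which is also the number of
colors missing at $v$. Let $M(\beta)$ be the number of vertices missing $\beta$,
which is even. Let $a$ and $b$ be the numbers of live vertices and live colors.
We put
\[
  W:=\prod_v\big(d(v)!\big)^2\prod_\beta M(\beta)!
  \qquad\text{and}\qquad \pi:=abW .
\]
The \emph{mass} of a choice of the algorithm is its probability times $\pi$. For
the choice $(y,\gamma,x)$ in H1 and the choice $(\beta,\{y,u\})$ in H2 the
masses are
\begin{equation}\label{eq:mass}
  \frac{bW}{2d(y)^2}\qquad\text{and}\qquad\frac{aW}{M(\beta)(M(\beta)-1)} ,
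\end{equation}
respectively. The value $Q(\sigma,\tau)$ is the total mass of the choices that
lead from $\sigma$ to $\tau$.

\begin{claim}\label{cl:dsrev}
  Condition \ref{D1} holds, \ref{D2} holds with $B=1+n^{10}$, and
  $\log\Pi=O(n^2\log n)$.
\end{claim}
\begin{proof}
  A neutral H1 uncolors an edge $xy'$. It lowers $d(y)$ by one, raises $d(y')$
  by one, and leaves $M$ and $b$ unchanged. It is undone by the choice
  $(y',\gamma,x)$, which has the same mass by \eqref{eq:mass}. A neutral H2
  replaces a color $\gamma$. It lowers $M(\beta)$ by two, raises $M(\gamma)$ by
  two, and leaves $d$ and $a$ unchanged. It is undone by $(\gamma,\{y,u\})$,
  again with the same mass. This proves \ref{D1}, and so neutral moves
  contribute at most $\pi(\tau)$ in \ref{D2}. A descent to $\tau$ comes from one
  of at most $n^2$ states, each of weight at most $n^8\pi(\tau)$. Finally, there
  are at most $n^J$ states, and $1\le\pi\le n^2(n!)^{3n}$.
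\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
  A frame is now a tuple $(\sigma,x,y,u,\beta)$ in which $xy$ is uncolored and
  $\beta$ is missing at $y$ and at $u\ne y$. We allow $u=x$. A round first
  applies H2 with $(\beta,\{y,u\})$. If this is neutral and replaces the color
  $\gamma$, we get a frame $(\sigma',x,y,u,\gamma)$. The round then applies H1
  with $(y,\gamma,x)$. If this is neutral and uncolors $xy'$, we get a frame
  $(\sigma'',x,y',u,\gamma)$. Each of the two steps can be undone from the frame
  it produces. As in Claim~\ref{cl:round}, the vertices $y$ are distinct, so a
  descent occurs within $n$ rounds.

  By the computation in Claim~\ref{cl:dsrev}, both steps preserve the value
  \[
    W^*:=\frac{W}{d(y)^2M(\beta)(M(\beta)-1)}
  \]
  of the frame. We start one route from every frame, with weight $abW^*$ and all
  lengths $1$. A pair $(y,\beta)$ with $\beta$ missing at $y$ lies in
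  $d(y)(M(\beta)-1)$ frames, and $M(\beta)\le a$. So the routes from $\sigma$
  have total weight
  \[
    \pi(\sigma)\sum_{(y,\beta)}\frac1{d(y)M(\beta)}
    \ge\pi(\sigma)\sum_{y\text{ live}}\frac1a=\pi(\sigma).
  \]

  At any frame of a route, $d$ and $M$ differ from their initial values only at
  the first and the current $y$ and $\beta$. Hence $a$ and $b$ are positive and
  have dropped by at most one, and the weight of the route is at most $4abW^*$,
  evaluated at that frame.

  A given choice in H1 is made from $M(\gamma)-1$ frames, one for each $u$. Each
  of these frames, followed by H1, occurs in at most $n$ routes. By
  \eqref{eq:mass}, their total weight is at most $8na/M(\gamma)\le4n^2$ times
  the mass of the choice. A given choice in H2 is made from $d(y)$ frames for
  each of the two ways of naming its vertices $y$ and $u$. For each way, the
  total weight is at most $4nb/d(y)\le4n^2$ times the mass. Routes have at most
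  $2n$ moves, so \ref{D3} holds with $K=16n^3$. Theorem~\ref{thm:drift} gives
  $\E[T]=O(n^3\cdot n^2\log n)$.
\end{proof}

\section{Tail Bounds}\label{sec:tail}

Since the drift is multiplicative, it also bounds the probability of a long run.

\begin{proposition}
  With a suitable absolute constant in the $O$-notation, each of the bounds in
  Theorems~\ref{thm:vizing}, \ref{thm:complete} and~\ref{thm:ds} and in
  Proposition~\ref{prop:bipartite} holds with probability at least $1-n^{-m}$.
\end{proposition}
\begin{proof}
  In each application of Theorem~\ref{thm:drift} we had
  $A^J\sqrt\Pi\le(nk)^{O(m)}$, with $k=n-1$ in Section~\ref{sec:ds}. So after
  $CKm\log(nk)$ steps the failure probability is at most $n^{-m}/2$, if $C$ is
  large. If the mild walk starts with $\Psi>m$, it needs at most $m\Delta$
  descents to reach $\Psi\le m$, and until then each step is a descent with
  probability at least $1/(mk)$. By a Chernoff bound this phase exceeds
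  $Cm^2k\Delta\log n$ steps with probability at most $n^{-m}/2$. That time is
  within the stated bounds.
\end{proof}

\section{A graph on which the walk is trapped}

Proposition~\ref{prop:bipartite} and Theorem~\ref{thm:complete} might suggest
that $\Delta$ colors are enough for the mild walk whenever a proper
$\Delta$-coloring exists. This fails even if we only ask for termination, and
even from a random start.

\begin{proposition}
  There is a $3$-edge-colorable cubic graph $H$ with a $3$-coloring from which
  the mild random walk never reaches a proper coloring. On the disjoint union of
  $N$ copies of $H$, the walk from a uniformly random $3$-coloring terminates
  with probability $e^{-\Omega(N)}$.
\end{proposition}
\begin{proof}
  Let $H$ consist of a hexagon $h_1\dots h_6$, two triangles $p_1p_3p_5$ and
  $p_2p_4p_6$, and the six spokes $h_ip_i$. Read indices modulo $6$ and colors
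  modulo $3$. Giving $h_ip_i$ the color $i$, $h_ih_{i+1}$ the color $i+2$ and
  $p_ip_{i+2}$ the color $i+1$ yields a proper coloring.

  Now consider the colorings in which all spokes have color $3$, the hexagon
  alternates between $1$ and $2$, and each triangle uses exactly the colors $1$
  and $2$. None of them is proper. A spoke or hexagon edge has load $0$, and
  every other color has positive load on it because each $h_i$ sees all three
  colors. So these edges cannot move. A triangle edge has load at most $1$,
  while color $3$ has load $2$ on it, and so does a color that would make the
  triangle monochromatic. Thus the walk never leaves this set of colorings. In a
  random coloring of the union, each copy starts in the set independently with
  probability at least $3^{-18}$, and one such copy prevents termination.
\end{proof}

\end{document}
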